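\documentclass[11pt,reqno]{amsart}

\usepackage[T1]{fontenc}
\usepackage{lmodern}
\usepackage{amsmath,amssymb}
\usepackage{microtype}
\usepackage[hidelinks]{hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\numberwithin{equation}{section}
\DeclareMathOperator{\Ran}{Ran}
\DeclareMathOperator{\re}{Re}

\title[The Fong--Tsui conjecture]{A short proof of the Fong--Tsui conjecture}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
We give a short proof of the recent theorem, conjectured by Fong and Tsui,
that only self-adjoint operators satisfy $|T|\leq|\re T|$. The proof uses
nothing beyond the spectral theorem and the triangle and Cauchy--Schwarz
inequalities.
\end{abstract}

\maketitle

\section{Introduction}

Throughout, $\mathcal H$ is a complex Hilbert space of arbitrary dimension,
and $\mathcal B(\mathcal H)$ is the set of its bounded linear operators.
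The modulus and the real part of $T\in\mathcal B(\mathcal H)$ are
\[
 |T|=(T^*T)^{1/2},\qquad \re T=\frac{T+T^*}{2}.
\]
For self-adjoint $R$ and $S$, the relation $R\leq S$ means that $S-R$ is
positive. A scalar $t$ is identified with the operator $tI$.

In 1981, Fong and Tsui \cite{FT} conjectured that an operator satisfying
\[
 |T|\leq|\re T|
\]
must be self-adjoint, and they settled the cases of compact operators and
finite von Neumann algebras. The conclusion was already known under the
stronger hypothesis $|T|^2\leq(\re T)^2$, by a theorem of Fong and
Istr\u{a}\c{t}escu \cite{FI}. Other special cases were treated by Mortad
\cite{M}, Mbekhta and Suciu \cite{MS}, and Stankovi\'c \cite{S1}.

The full conjecture was proved in September 2026 by Ma \cite{Ma} and by
Aouichaoui, Kittaneh, and Ma \cite{AKM}. Both proofs compress an operator
inequality to a spectral subspace of $\re T$ and then apply a vanishing
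lemma for inequalities of the type $X^2+i(HX-XH)+HF+FH\leq0$. That lemma
requires the positivity of the solution operator of the Sylvester equation
$HY+YH=X$, a quadratic inequality for the solution, and a further argument
with approximate eigenvectors \cite{Ma} or with the powers of $I+2iY$
\cite{AKM}. Stankovi\'c \cite{S2} uses a variant of the same lemma in
extending the result to operator monotone functions of the two moduli.

The proof below dispenses with that lemma, and it involves no operator
equation and no commutator. We expand $\|(T-t)x\|^2$ for real $t$ and then
cut the spectrum of $\re T$ into short intervals. From \cite{AKM,Ma} we
keep the defect $K=|\re T|-|T|$, the use of $K^2\leq\|K\|K$ above a spectral
threshold larger than $\|K\|/2$, and the final bound on $\|K\|$. The
subdivision, isolated in Lemma~\ref{lem:vanishing}, is an old device. It
appears in an argument of Ando presented by Hayashi \cite{H}, and the lemma
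is a relative of the classical fact that
$\bigcap_{z\in\mathbb C}\Ran(N-z)=\{0\}$ for normal $N$; see \cite{PV,P}.
What is new is the estimate \eqref{eq:key}, which lets this device prove
the following theorem.

\begin{theorem}[\cite{AKM,Ma}]\label{thm:main}
Every $T\in\mathcal B(\mathcal H)$ with $|T|\leq|\re T|$ is self-adjoint.
\end{theorem}

Section~\ref{sec:proof} contains the whole proof and relies on none of the
results cited above.

\section{A vanishing lemma and proof of the main theorem}\label{sec:proof}

In this section, $E$ denotes the spectral measure of the self-adjoint
operator $A$. By the spectral theorem, $|A|=A$ on $\Ran E([0,\infty))$, and
\begin{equation}\label{eq:spectral}
 \|(A-t)x\|\leq h\|x\|\qquad\text{for }x\in\Ran E([t,t+h)).
\end{equation}

\begin{lemma}\label{lem:vanishing}
Let $A,S\in\mathcal B(\mathcal H)$ with $A=A^*$, let $a\in\mathbb R$, and
set $\mathcal M=\Ran E([a,\infty))$. If
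\[
 \|Sx\|\leq\|(A-t)x\|\qquad(x\in\mathcal M,\ t\geq a),
\]
then $S=0$ on $\mathcal M$.
\end{lemma}

\begin{proof}
Fix $x\in\mathcal M$ and $\ell>0$ with $a+\ell>\|A\|$. Given $n\geq1$, set
$t_j=a+j\ell/n$ and $x_j=E([t_j,t_{j+1}))x$. The vectors
$x_0,\dots,x_{n-1}$ lie in $\mathcal M$, are pairwise orthogonal, and add
up to $x$. By \eqref{eq:spectral} and the Cauchy--Schwarz inequality,
\[
 \|Sx\|\leq\sum_{j=0}^{n-1}\|(A-t_j)x_j\|
 \leq\frac{\ell}{n}\sum_{j=0}^{n-1}\|x_j\|
 \leq\frac{\ell}{\sqrt n}\,\|x\|.
\]
Now let $n\to\infty$.
\end{proof}

The next statement is \cite[Theorem~2.2]{AKM}, rewritten in terms of
$T=A+iB$. Only the case $\alpha=1$ will be needed, but the general case
takes no extra work.

\begin{theorem}\label{thm:defect}
Let $T,K\in\mathcal B(\mathcal H)$, $A=\re T$, and $0<\alpha<2$. If
\begin{equation}\label{eq:hypothesis}
 0\leq K\leq\alpha|A|\qquad\text{and}\qquad T^*T\leq(|A|-K)^2,
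\end{equation}
then $K=0$ and $T=A$.
\end{theorem}

\begin{proof}
Fix $r>1$ with $\alpha r^2<2$, and set
\[
 a=\tfrac12r^2\|K\|,\qquad \mathcal M=\Ran E([a,\infty)).
\]
Let $x\in\mathcal M$ and $t\geq a$. As $|A|x=Ax$, we get
$\|Tx\|\leq\|(A-K)x\|$ from \eqref{eq:hypothesis}. Together with
$\re\langle Tx,x\rangle=\langle Ax,x\rangle$, this yields
\begin{equation}\label{eq:key}
 \begin{aligned}
 \|(T-t)x\|^2+2t\langle Kx,x\rangle
 &=\|Tx\|^2-2t\langle(A-K)x,x\rangle+t^2\|x\|^2\\
 &\leq\|(A-t)x-Kx\|^2.
 \end{aligned}
\end{equation}
The left side is at least $r^2\|Kx\|^2$, because
$2tK\geq r^2\|K\|K\geq r^2K^2$. Taking square roots and using the triangle
inequality, we obtain
\[
 (r-1)\|Kx\|\leq\|(A-t)x\|,
\]
so $K=0$ on $\mathcal M$ by Lemma~\ref{lem:vanishing}. Then \eqref{eq:key}
reduces to $\|(T-t)x\|\leq\|(A-t)x\|$, whence
\[
 \tfrac12\|(T-A)x\|\leq\|(A-t)x\|,
\]
and the lemma shows that $T=A$ on $\mathcal M$.

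The pair $(-T,K)$ also satisfies \eqref{eq:hypothesis}, so $K$ and $T-A$
vanish on $\Ran E((-\infty,-a])$ as well. With $Q=E((-a,a))$, we therefore
have
\[
 K=KQ,\qquad T-A=(T-A)Q.
\]
As $K=K^*$, the first equality gives $K=QKQ\leq\alpha Q|A|Q\leq\alpha a$.
Thus $\|K\|\leq\frac12\alpha r^2\|K\|$, which forces $K=0$. But then $a=0$
and $Q=E(\varnothing)=0$, so the second equality gives $T=A$.
\end{proof}

The main theorem is a special case.

\begin{proof}[Proof of Theorem~\ref{thm:main}]
For $A=\re T$ and $K=|A|-|T|$, we have $0\leq K\leq|A|$ and
$(|A|-K)^2=|T|^2=T^*T$. Hence \eqref{eq:hypothesis} holds with $\alpha=1$,
and $T=A$ is self-adjoint by Theorem~\ref{thm:defect}.
\end{proof}

\begin{thebibliography}{99}

\bibitem{AKM}
M.~A. Aouichaoui, F.~Kittaneh, and Y.~Ma,
\emph{A proof of the Fong--Tsui conjecture},
arXiv:2609.16236 (2026).

\bibitem{FI}
C.-K. Fong and V.~I. Istr\u{a}\c{t}escu,
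\emph{Some characterizations of Hermitian operators and related classes of
operators.~I},
Proc. Amer. Math. Soc. \textbf{76} (1979), 107--112.

\bibitem{FT}
C.-K. Fong and S.-K. Tsui,
\emph{A note on positive operators},
J. Operator Theory \textbf{5} (1981), 73--76.

\bibitem{H}
T.~Hayashi,
\emph{Non-commutative A-G mean inequality},
arXiv:0805.0071 (2008).

\bibitem{Ma}
Y.~Ma,
\emph{A general proof of the Fong--Tsui conjecture},
arXiv:2609.10797 (2026).

\bibitem{MS}
M.~Mbekhta and L.~Suciu,
\emph{Partial isometries and the conjecture of C.~K. Fong and S.~K. Tsui},
J. Math. Anal. Appl. \textbf{437} (2016), 431--444.

\bibitem{M}
M.~H. Mortad,
\emph{A contribution to the Fong--Tsui conjecture related to self-adjoint
operators},
arXiv:1208.4346 (2012).

\bibitem{PV}
V.~Pt\'ak and P.~Vrbov\'a,
\emph{On the spectral function of a normal operator},
Czechoslovak Math. J. \textbf{23} (1973), 615--616.

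\bibitem{P}
C.~R. Putnam,
\emph{Ranges of normal and subnormal operators},
Michigan Math. J. \textbf{18} (1971), 33--36.

\bibitem{S1}
H.~Stankovi\'c,
\emph{On Fong--Tsui conjecture and binormality of operators},
Math. Slovaca \textbf{75} (2025), 1221--1228.

\bibitem{S2}
H.~Stankovi\'c,
\emph{Operator monotone functions, the near order, and extensions of the
Fong--Tsui theorem},
arXiv:2612.10021 (2026).

\end{thebibliography}

\end{document}
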